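\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\bk}{\mathbf{k}}

\title{A short proof of the chromatic formula for stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reinke and Silversmith attached to a finite simple graph $G$ a family of intersection numbers $\omega_{G,g,m}$ on moduli spaces of stable curves, and expressed them through the chromatic polynomial of $G$. We derive their formula in about a page from three standard facts on $\psi$-classes, treating all genera and the exceptional case $(g,m)=(1,0)$ together. The main point is a dimension count, which shows that the product defining $\omega_{G,g,m}$ is unchanged when the neighborhood of any one vertex is shrunk. Combined with a recursion of Yang, the same argument proves Yang's conjecture comparing such products with $\psi$-integrals on graphically stable spaces.
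\end{abstract}

\maketitle

\section{Introduction}
Write $\Mbar_{g,P}$ for the moduli stack of stable curves of genus $g$ marked by a finite set $P$. Each $p\in P$ gives a cotangent class $\psi_p\in H^2(\Mbar_{g,P};\mathbb Q)$, and each $P'\subseteq P$ with $2g-2+\abs{P'}>0$ gives a forgetful map $\pi_{P'}:\Mbar_{g,P}\to\Mbar_{g,P'}$. The Witten--Kontsevich theorem \cite{Witten,Kontsevich} determines the integrals of all monomials in the $\psi_p$. Less is known when each factor is first pulled back along its own forgetful map.

Reinke and Silversmith \cite{RS} found a family of such integrals, indexed by graphs, with a closed formula. The purpose of this paper is to give a short proof of that formula. We recall it in Sections \ref{sec:Special} and \ref{sec:General}. Throughout, $G=(V,E)$ is a nonempty finite simple graph, $\chi_G$ is its chromatic polynomial, and $N[v]=N_G[v]$ is the set consisting of a vertex $v$ and its neighbors.

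\subsection{The main theorem, special case}\label{sec:Special}
The statement is simplest in genus zero, with three markings $a,b,c$ besides the vertices of $G$.

\begin{thm}[\cite{RS}, special case]\label{thm:Special}
$\displaystyle\int_{\Mbar_{0,V\sqcup\{a,b,c\}}}\prod_{v\in V}\pi_{N[v]\sqcup\{a,b,c\}}^*\psi_v=(-1)^{\abs V}\chi_G(-1).$
\end{thm}

\begin{ex}\label{ex:Path}
The path with edges $\{1,2\}$ and $\{2,3\}$ has chromatic polynomial $x(x-1)^2$, so
\[
\int_{\Mbar_{0,123abc}}\pi_{12abc}^*\psi_1\cdot\psi_2\cdot\pi_{23abc}^*\psi_3=4.
\]
\end{ex}

\subsection{The main theorem, general case}\label{sec:General}
Let $M$ be a set of $m$ further markings, and assume that $2g-2+m>0$ or $(g,m)=(1,0)$. In the first case put $\theta=\pi_M^*[pt]$, where $[pt]$ is the top-degree class on $\Mbar_{g,M}$ with integral $1$. In the second case put $\theta=24$. Following \cite{RS}, define
\[
\Psi_{G,g,m}=\prod_{v\in V}\pi_{N[v]\sqcup M}^*\psi_v
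\qquad\text{and}\qquad
\omega_{G,g,m}=\int_{\Mbar_{g,V\sqcup M}}\theta\cdot\Psi_{G,g,m}.
\]

\begin{thm}[\cite{RS}, general case]\label{thm:Main}
For every $G$,
\begin{equation}\label{eq:Main}
\omega_{G,g,m}=\begin{cases}
(-1)^{\abs V}\chi_G(-(2g-2+m))&\text{if }2g-2+m>0,\\
(-1)^{\abs V-1}\chi_G'(0)&\text{if }(g,m)=(1,0).
\end{cases}
\end{equation}
\end{thm}

Theorem \ref{thm:Special} is the case $(g,m)=(0,3)$.

\subsection{Earlier proofs and related work}
There are two proofs in \cite{RS}. The first establishes, for each edge $e$, the deletion-contraction relation
\begin{equation}\label{eq:DC}
\omega_{G,g,m}=\omega_{G\setminus e,g,m}+\omega_{G/e,g,m},
\end{equation}
where $G/e$ is taken as a simple graph. Deleting $e$ changes two factors of $\Psi_{G,g,m}$, and expanding both produces products of boundary divisors, including self-intersections. These are sorted into six contributions, which are then recombined. The base case of edgeless graphs is computed by degenerating the curve, with a separate calculation for $(g,m)=(1,0)$. The second proof identifies $\omega_{G,0,m}$ with the number of critical points of a function on a hyperplane arrangement complement. It needs a case analysis to exclude solutions on the boundary, theorems of Stanley and Varchenko, and a reduction from higher genus to genus zero.

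It is also remarked in \cite[Sec.~1.4]{RS} that \eqref{eq:DC} can be obtained for $g=0$ from the recursion for Kapranov degrees of Brakensiek, Eur, Larson and Li \cite[Thm.~B]{BELL}. More recently, Yang \cite{Yang} proved a deletion-contraction relation and chromatic formulas for $\psi$-integrals on graphically stable spaces. These are different integrals, and their comparison with those of \cite{RS} is posed there as a conjecture.

\subsection{Outline of the proof: One factor is free}
We keep the deletion-contraction strategy of \cite{RS}, and their use of dimension counts on rational tails. In particular, Lemma \ref{lem:Vanishing}(2) below is an argument from their first proof. Changing one factor at a time is the method of \cite[Thm.~B]{BELL}.

The new ingredient is Proposition \ref{prop:Free}: \emph{at any one vertex $r$, we may replace $N[r]$ by any subset containing $r$ without changing $\Psi_{G,g,m}$.} In Example \ref{ex:Path}, for instance, $\psi_2$ may be replaced by $\pi_{2abc}^*\psi_2$, after which forgetting $1$ and $3$ gives $2\cdot2\cdot1$.

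We use this twice. First, one of the two changes caused by deleting $e$ has no effect, so $\Psi_{G,g,m}-\Psi_{G\setminus e,g,m}$ is linear in boundary divisors. Only one of these divisors contributes to the integral. Second, the class we find on that divisor is $\Psi_{G/e,g,m}$ with one neighborhood shrunk, so it is $\Psi_{G/e,g,m}$ itself. This proves \eqref{eq:DC} without ever multiplying two boundary divisors. Finally, we run the induction toward complete graphs, where the base case is the dilaton equation.

Section \ref{sec:Basics} states the facts we need, and Section \ref{sec:Proof} contains the proof. No result of \cite{RS}, \cite{BELL} or \cite{Yang} is assumed in these two sections.

\subsection{Further exploration: Higher powers}
For $g\ge1$, let $\Mbar_{g,G}$ be the graphically stable space of \cite{Yang}. It is the compactification of $\mathcal M_{g,V}$ in which a set of markings may collide exactly when it is independent in $G$. In Section \ref{sec:Powers} we extend our argument to higher powers of $\psi$-classes. Together with \cite[Thm.~A]{Yang}, this proves \cite[Conj.~I]{Yang}:

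\begin{thm}\label{thm:Yang}
Let $g\ge1$, and let $(k_v)_{v\in V}$ be nonnegative integers with sum $3g-3+\abs V$, at most one of which is zero. Then
\[
\int_{\Mbar_{g,G}}\prod_{v\in V}\psi_v^{k_v}=\int_{\Mbar_{g,V}}\prod_{v\in V}(\pi_{N[v]}^*\psi_v)^{k_v}.
\]
\end{thm}

\section{Basic intersection theory of \texorpdfstring{$\Mbar_{g,n}$}{M(g,n)-bar}}\label{sec:Basics}
The three facts in this section are standard, and none involves a graph. We include their derivations from the formulas for forgetting a single point. Fix $g$ and $M$ as in Section \ref{sec:General}.

\begin{notation}\label{not:Basic}
Let $V$ be a nonempty finite set.
\begin{enumerate}
\item For $v\in T\subseteq V$, put $\psi_{v,T}=\pi_{T\sqcup M}^*\psi_v\in H^2(\Mbar_{g,V\sqcup M};\mathbb Q)$. Thus $\psi_{v,V}=\psi_v$.
\item For $I\subseteq V$ with $\abs I\ge2$, let $V/I$ be obtained by collapsing $I$ to one element $\star$. We write $\bar v$ and $\overline T$ for the images in $V/I$ of an element $v$ and a subset $T$ of $V$.
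\item Gluing $\bullet$ to $\star$ defines
\[
\iota_I:\Mbar_{0,I\sqcup\{\bullet\}}\times\Mbar_{g,(V/I)\sqcup M}\to\Mbar_{g,V\sqcup M}.
\]
We call the two factors the \textbf{tail} and the \textbf{body}. The tail has dimension $\abs I-2$. The boundary divisor $D_I=(\iota_I)_*1$ satisfies $D_I\cdot\gamma=(\iota_I)_*\iota_I^*\gamma$ for every class $\gamma$.
\end{enumerate}
\end{notation}

\begin{fact}[Comparing $\psi$-classes]\label{fact:Compare}
For $v\in T\subseteq T'\subseteq V$, we have $\psi_{v,T'}-\psi_{v,T}=\sum_I D_I$, summed over the $I\subseteq V$ with $I\cap T=\{v\}$ and $I\cap T'\ne\{v\}$.
\end{fact}
\begin{proof}
If $\pi$ forgets one point $p$, then $\pi^*\psi_v=\psi_v-D_{\{v,p\}}$ and $\pi^*D_I=D_I+D_{I\cup\{p\}}$ \cite[Lem.~3.1]{AC}. Applying this to the points of $V\setminus T$ in turn gives the case $T'=V$. The general case is the difference of two instances of that one.
\end{proof}

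\begin{fact}[Restricting to a boundary divisor]\label{fact:Restrict}
Let $v\in T\subseteq V$, and let $I\subseteq V$ with $\abs I\ge2$.
\begin{itemize}
\item[(a)] If $v\in I$ and $\abs{T\cap I}\ge2$, then $\iota_I^*\psi_{v,T}$ is the pullback of $\psi_v$ along the forgetful map from the tail to $\Mbar_{0,(T\cap I)\sqcup\{\bullet\}}$.
\item[(b)] Otherwise, $\iota_I^*\psi_{v,T}$ is the pullback of the class $\psi_{\bar v,\overline T}$ on the body.
\end{itemize}
Moreover, $\iota_I^*\theta$ is the pullback of the class $\theta$ on the body.
\end{fact}
\begin{proof}
Apply $\pi_{T\sqcup M}$ to a glued curve. If $\abs{T\cap I}\ge2$, this amounts to forgetting points on the two pieces separately, keeping $\bullet$ and $\star$, and then gluing. The cotangent line at $v$ is that of the piece containing $v$. If $\abs{T\cap I}\le1$, the rational piece is contracted, and $\pi_{T\sqcup M}\circ\iota_I$ is the projection to the body followed by $\pi_{\overline T\sqcup M}$, under the bijection $T\cong\overline T$. The same description with $T=\emptyset$ gives the claim about $\theta$, unless $(g,m)=(1,0)$, when $\theta$ is a constant.
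\end{proof}

\begin{fact}[The dilaton equation, {\cite{Witten}}]\label{fact:Dilaton}
Let $p\in V$, suppose that $2g-3+m+\abs V>0$, and let $\pi$ be the map forgetting $p$. Then
\[
\pi_*\prod_{v\in V}\psi_v=(2g-3+m+\abs V)\prod_{v\in V\setminus\{p\}}\psi_v.
\]
\end{fact}
\begin{proof}
For $v\ne p$ we have $\psi_v=\pi^*\psi_v+D_{\{v,p\}}$ and $\psi_p\cdot D_{\{v,p\}}=0$. The degree of $\psi_p$ on a fiber of $\pi$ is $2g-2+m+(\abs V-1)$. Now use the projection formula.
\end{proof}

We also use the classical value $\int_{\Mbar_{1,1}}\psi_1=1/24$ \cite{Witten}.

\section{Proof of the main theorem}\label{sec:Proof}
We drop $g$ and $m$ from the notation $\Psi_{G,g,m}$ and $\omega_{G,g,m}$. For $r\in V$, set
\[
\Phi_{G,r}=\prod_{v\in V\setminus\{r\}}\psi_{v,N[v]},\qquad\text{so that}\qquad\Psi_G=\psi_{r,N[r]}\cdot\Phi_{G,r}.
\]

\subsection{The dimension count}

\begin{lemma}\label{lem:Vanishing}
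Let $r\in I\subseteq V$.
\begin{enumerate}
\item If $r$ has a neighbor in $I$, then $D_I\cdot\Phi_{G,r}=0$.
\item If $r$ has no neighbor in $I$ and $\abs I\ge3$, then $\int D_I\cdot\mu=0$ for every monomial $\mu$ in $\theta$ and the classes $\psi_{v,N[v]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the set of vertices of $I$ that have a neighbor in $I$. Since adjacency is symmetric, $N[v]\cap I\subseteq J$ for all $v\in J$. So by Fact \ref{fact:Restrict}, the class $\iota_I^*\psi_{v,N[v]}$ is pulled back from $\Mbar_{0,J\sqcup\{\bullet\}}$ if $v\in J$, and from the body if $v\notin J$.

(1) Here $r\in J$ and $\abs J\ge2$. The $\abs J-1$ factors of $\iota_I^*\Phi_{G,r}$ indexed by $J\setminus\{r\}$ are divisor classes pulled back from a space of dimension $\abs J-2$. Their product is zero.

(2) Here $r\notin J$, so $\iota_I^*\mu$ is pulled back along the map that forgets $r$ from the tail. This map is defined because $\abs I\ge3$, and its target has smaller dimension than its source. Hence $\int\iota_I^*\mu=0$.
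\end{proof}

\begin{prop}\label{prop:Free}
If $r\in T\subseteq N[r]$, then $\psi_{r,T}\cdot\Phi_{G,r}=\Psi_G$.
\end{prop}
\begin{proof}
By Fact \ref{fact:Compare}, $\psi_{r,N[r]}-\psi_{r,T}$ is a sum of divisors $D_I$ for which $I$ contains $r$ and a neighbor of $r$. Each of them annihilates $\Phi_{G,r}$, by Lemma \ref{lem:Vanishing}(1).
\end{proof}

We now prove Theorem \ref{thm:Main} by induction on the number of \emph{non-edges}, that is, pairs of distinct nonadjacent vertices.

\subsection{Base case}
For the complete graph $K_n$ we have $\Psi_{K_n}=\prod_v\psi_v$. Put $d=2g-2+m$, and apply Fact \ref{fact:Dilaton} repeatedly, ending on $\Mbar_{g,M}$ if $d>0$ and on $\Mbar_{1,1}$ if $(g,m)=(1,0)$. This gives
\[
\omega_{K_n}=\begin{cases}d(d+1)\cdots(d+n-1)&\text{if }d>0,\\(n-1)!&\text{if }(g,m)=(1,0).\end{cases}
\]
Since $\chi_{K_n}(x)=x(x-1)\cdots(x-n+1)$, this is \eqref{eq:Main}.

\subsection{Inductive step}\label{sec:Step}
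Let $H$ be a graph on $V$ with a non-edge $e=\{u,w\}$, and let $G=H+e$. The neighborhoods in $G$ and $H$ differ only at $u$ and $w$. Proposition \ref{prop:Free}, applied to $G$ with $r=u$ and $T=N_H[u]$, therefore gives
\[
\Psi_G=\psi_{u,N_H[u]}\cdot\Phi_{G,u}=\psi_{w,N_G[w]}\cdot\Phi_{H,w}.
\]
Subtracting $\Psi_H=\psi_{w,N_H[w]}\cdot\Phi_{H,w}$ and using Fact \ref{fact:Compare}, we get
\[
\omega_G-\omega_H=\sum_{\substack{I\subseteq V\\ I\cap N_G[w]=\{u,w\}}}\int D_I\cdot\theta\cdot\Phi_{H,w}.
\]
For each $I$ in this sum, $w$ has no $H$-neighbor in $I$. By Lemma \ref{lem:Vanishing}(2) for $H$, every term vanishes except the one with $I=e$.

For $I=e$ the tail is a point, and the body is the space on which $\Psi_{G/e}$ lives. We have $\overline{N_H[v]}=N_{G/e}[v]$ for $v\notin e$, and $\star\in\overline{N_H[u]}\subseteq N_{G/e}[\star]$. So Fact \ref{fact:Restrict}(b), followed by Proposition \ref{prop:Free} for $G/e$, gives
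\[
\iota_e^*\Phi_{H,w}=\psi_{\star,\overline{N_H[u]}}\cdot\Phi_{G/e,\star}=\Psi_{G/e}.
\]
Hence $\omega_G-\omega_H=\omega_{G/e}$, which is \eqref{eq:DC}.

The right side of \eqref{eq:Main} satisfies the same relation, because $\chi_G-\chi_H=-\chi_{G/e}$ and $G/e$ has one vertex fewer than $G$. Both $G$ and $G/e$ have fewer non-edges than $H$, so \eqref{eq:Main} holds for them by induction. It therefore holds for $H$. This proves Theorem \ref{thm:Main}.\qed

\section{Higher powers and graphically stable spaces}\label{sec:Powers}
In this section we prove Theorem \ref{thm:Yang}. For a tuple $\bk=(k_v)_{v\in V}$ of nonnegative integers, put
\[
\langle G,\bk\rangle_M=\int_{\Mbar_{g,V\sqcup M}}\prod_{v\in V}\psi_{v,N[v]}^{k_v}.
\]
For an edge $e=\{u,w\}$, let $\bk/e$ have entry $k_u+k_w-1$ at $\star$ and agree with $\bk$ elsewhere.

\begin{prop}\label{prop:Powers}
If $e=\{u,w\}$ is an edge of $G$ and $k_v\ge1$ for all $v\ne u$, then
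\begin{equation}\label{eq:Powers}
\langle G,\bk\rangle_M=\langle G\setminus e,\bk\rangle_M+\langle G/e,\bk/e\rangle_M.
\end{equation}
\end{prop}
\begin{proof}
Let $H=G\setminus e$. The factors of the integrand indexed by $v\ne u$ multiply to a multiple of $\Phi_{G,u}$. By Proposition \ref{prop:Free}, we may therefore replace each factor $\psi_{u,N_G[u]}$ by $\psi_{u,N_H[u]}$.

Put $A=\psi_{w,N_G[w]}$ and $B=\psi_{w,N_H[w]}$. Then $A-B=\sum_I D_I$, summed over the $I$ with $I\cap N_G[w]=e$. For each such $I$, Fact \ref{fact:Restrict}(a) shows that $\iota_I^*A$ is pulled back from the point $\Mbar_{0,3}$. So $A(A-B)=0$, and hence $A^{k_w}-B^{k_w}=(A-B)B^{k_w-1}$. Thus
\[
\langle G,\bk\rangle_M-\langle H,\bk\rangle_M=\sum_I\int D_I\cdot B^{k_w-1}\prod_{v\ne w}\psi_{v,N_H[v]}^{k_v}.
\]
By Lemma \ref{lem:Vanishing}(2) for $H$, only $I=e$ contributes. By Fact \ref{fact:Restrict}(b), its contribution is the integral over the body of
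\[
\psi_{\star,\overline{N_H[w]}}^{k_w-1}\cdot\psi_{\star,\overline{N_H[u]}}^{k_u}\cdot\prod_{v\ne\star}\psi_{v,N_{G/e}[v]}^{k_v}.
\]
The last product is a multiple of $\Phi_{G/e,\star}$. So Proposition \ref{prop:Free} lets us replace each of the $k_u+k_w-1$ factors at $\star$ by $\psi_{\star,N_{G/e}[\star]}$, which gives $\langle G/e,\bk/e\rangle_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Yang}]
We use the following result \cite[Thm.~A(i)]{Yang}: for $g\ge1$ and $\sum_vk_v=3g-3+\abs V$, the integrals $\int_{\Mbar_{g,G}}\prod_v\psi_v^{k_v}$ satisfy the recursion \eqref{eq:Powers} at every edge $\{u,w\}$ with $(k_u,k_w)\ne(0,0)$.

The theorem holds for complete graphs, since $\Mbar_{g,K_n}=\Mbar_{g,n}$, and its hypotheses on $\bk$ pass to $\bk/e$. We induct on the number of non-edges, as in Section \ref{sec:Step}. It then suffices to find, for each non-complete graph $H$, one non-edge $e$ such that \eqref{eq:Powers} holds for $G=H+e$ and $M=\emptyset$.

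If all $k_v$ are positive, Proposition \ref{prop:Powers} applies to any non-edge. Suppose instead that $k_z=0$. If $z$ lies in a non-edge, take that non-edge, with $u=z$. Otherwise take any non-edge $e$. Then $z$ is adjacent to all other vertices in each of $H$, $G$ and $G/e$, so none of the forgetful maps forgets $z$. We may thus remove $z$ from the three graphs and regard it as an extra marking. The required relation is now Proposition \ref{prop:Powers} with $M=\{z\}$.
\end{proof}

\end{document}
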